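\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CU}{\mathcal U}
\newcommand{\CR}{\mathcal R}
\newcommand{\Ur}{\mathcal U_{\rm rad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nind}{\noindent}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\Remark}{\noindent{\it Remark.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\title{\bf Optimal a priori estimates for elliptic equations\\ with a power source and a gradient source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\nind{\small{\bf Abstract} We show that the positive solutions of $-\Delta u=u^p+M|\nabla u|^q$, where $p,q>1$ and $N\geq3$, admit a universal local bound for every $M>0$ if and only if $p\leq\frac{N+2}{N-2}$ or $q>\frac{2p}{p+1}$. When $q>\frac{2p}{p+1}$ we obtain a gradient estimate for solutions of any sign, and we prove that in small balls the largest value of a positive solution at the centre is exactly the one reached by radial solutions. At the Sobolev exponent we find the optimal rate and constant. The bounds extend to the boundary and characterize the exponents for which the Dirichlet problem is always solvable.}

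\tableofcontents

\section{Introduction}
The subject of this paper is the size of the classical solutions of
\begin{equation}\label{eq}
-\Delta u=|u|^{p-1}u+M|\nabla u|^q
\end{equation}
in a domain $\Omega\subset\R^N$, where $p,q>1$ and $M>0$. We write $d(x)={\rm dist}(x,\partial\Omega)$, $q'=\frac q{q-1}$ and, if $N\geq3$, $p_S=\frac{N+2}{N-2}$. The substitution $u(x)=Av(A^{\frac{p-1}2}x)$ replaces $M$ by $MA^{\frac{(p+1)q-2p}{2}}$. So the equation is scale invariant when $q=\frac{2p}{p+1}$, and otherwise it is reduced to the case $M=1$ by taking $A$ equal to
$$a_M:=M^{-\frac{2}{(p+1)q-2p}}.$$

Our starting point is the main estimate of Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite[Theorem A]{BGV}: if $q>\frac{2p}{p+1}$, positive solutions satisfy
\begin{equation}\label{bgv}
|\nabla u(x)|\leq c_{N,p,q}\left(M^{-\frac{p+1}{(p+1)q-2p}}+(Md(x))^{-\frac1{q-1}}\right).
\end{equation}
The related results can be grouped as follows.\smallskip

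\nind 1- {\it Ground states}, that is, positive solutions in $\R^N$. For $M=0$ there is none if $p<p_S$ \cite{GS}, and they are explicit if $p=p_S$ \cite{CGS}. For $M>0$, after the partial results of \cite{BGV}, Ma, Wu and Zhang \cite{MWZ} proved that there is none when $p\leq p_S$ and $q=\frac{2p}{p+1}$. Liu and Shi \cite{LS} have extended this to all $p,q\leq p_S$ and shown that this rectangle is maximal.\smallskip

\nind 2- {\it Local estimates}. Pol\'a\v cik, Quittner and Souplet \cite{PQS} proved that $u\leq c(1+d^{-\frac2{p-1}})$ when $p<p_S$ and $q<\frac{2p}{p+1}$. Estimates like \eqref{bgv} are known for the $m$-Laplacian \cite{FSZ} and, under various assumptions, for other values of $(p,q)$ \cite{LZ}. These works do not identify the best constants.\smallskip

\nind 3- {\it The Dirichlet problem}. Existence is classical when the gradient is a lower order perturbation of a subcritical problem, see e.g. \cite{Ru}, and when $q=2$, since the equation then becomes semilinear, see \cite{FGRU}.\smallskip

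We improve \eqref{bgv} with respect to the sign of $u$, the value of the bound, the range of exponents and the behaviour at the boundary. We begin with the sign, and set $u_\pm=\max\{\pm u,0\}$.\medskip

\nind{\bf Theorem A} {\it Let $N\geq1$, $p>1$, $q>\frac{2p}{p+1}$ and $M>0$. For every $\eps>0$ there is $c=c(N,p,q,\eps)$ such that every solution of \eqref{eq} in $\Omega$, of any sign, satisfies
\begin{equation}\label{A}
u_+^p+M|\nabla u|^q\leq(1+\eps)\,u_-^p+c\left(a_M^p+M^{-\frac1{q-1}}d^{-q'}\right)\quad\text{in }\Omega.
\end{equation}
The factor $1+\eps$ cannot be replaced by a number smaller than $1$.}\medskip

For $u\geq0$ this contains \eqref{bgv}. In \cite{BGV} the estimate \eqref{bgv} is stated without a sign condition, but its proof uses $u\geq0$, and the last assertion of Theorem A shows that it is false otherwise. Changing $u$ into $-u$, Theorem A also covers negative coefficients $M$; see \cite{BV,LS} for earlier gradient estimates in that case.

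Next we look for the exact bound on positive solutions. For $A>0$ let $U_A$ be the regular radial solution with $U_A(0)=A$, and let $[0,\CR(A))$ be the largest interval on which it exists and is positive. It is decreasing there. Put
$$\CU(R)=\sup\{u(0):u\text{ is a positive solution in }B_R\},\qquad \Ur(R)=\sup\{A:\CR(A)\geq R\}.$$
Thus $u(x)\leq\CU(d(x))$ is the best possible universal estimate, and $\Ur\leq\CU$. We denote by $\rho_0=\rho_0(N,q)$ the blow-up radius of the solution of
\begin{equation}\label{ric}
\zeta'+\frac{N-1}r\zeta=1+\zeta^q,\qquad \zeta(0)=0.
\end{equation}

\nind{\bf Theorem B} {\it Let $N\geq2$, $p>1$, $q>\frac{2p}{p+1}$ and $M>0$. There is $a_0=a_0(N,p,q)$ such that every positive solution in a domain $\Omega$ satisfies
\begin{equation}\label{B}
d(x)\leq\CR(u(x))\qquad\text{whenever }\;u(x)\geq a_0a_M.
\end{equation}
If equality holds at such a point $x$, then $\Omega$ is a ball centred at $x$ and $u$ is radial about $x$. Consequently $u\leq\max\{a_0a_M,\,\Ur(d)\}$ in $\Omega$,
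\begin{equation}\label{B2}
\CU(R)=\Ur(R)\quad\text{for }R\leq\CR(a_0a_M),\qquad\text{and}\qquad\lim_{R\to0}R^{q'}\CU(R)^p=\rho_0^{q'}M^{-\frac1{q-1}}.
\end{equation}}

For $q\leq2$ the number $\rho_0^{q'}$ is the ergodic constant of Lasry and Lions \cite{LL} for the unit ball; for $q=2$ it is the first Dirichlet eigenvalue. Theorem B does not follow from a comparison principle, since two radial solutions with large central values cross each other. It is closer to a Schwarz lemma, like the one proved in \cite{FKR} for Liouville's equation in the plane by complex analysis.

When $p=p_S$ and $q<\frac{2p}{p+1}=\frac{N+2}N$, the Liouville theorem of \cite{LS} gives no local estimate by rescaling. Indeed the gradient term disappears in the limit, and the limit equation has the ground state
$$\Phi(x)=\left(1+\frac{|x|^2}{N(N-2)}\right)^{-\frac{N-2}2}\sim\kappa|x|^{2-N},\qquad\kappa=(N(N-2))^{\frac{N-2}2}.$$
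A universal estimate holds nevertheless. Set
\begin{equation}\label{const}
\nu=\frac{N(q+1)-6}{N-2},\quad K=-\int_{\R^N}|\nabla\Phi|^q\Big(x\cdot\nabla\Phi+\frac{N-2}2\Phi\Big)dx,\quad\Theta=\frac{(N-2)^2\kappa^2|S^{N-1}|}{2K}.
\end{equation}
In the range below, $0<\nu<2$ and $K>0$.\medskip

\nind{\bf Theorem C} {\it Let $N\geq3$, $p=p_S$, $1<q<\frac{N+2}N$ and $M>0$. For every $\eps>0$ there is $c=c(N,q,\eps)$ such that every positive solution in $\Omega$ satisfies
\begin{equation}\label{C}
u(x)\leq\max\left\{c\,a_M,\ \Big(\frac{\Theta+\eps}{M\,d(x)^{N-2}}\Big)^{\frac1\nu}\right\}\quad\text{for all }x\in\Omega.
\end{equation}
The exponent and the constant are optimal: $MR^{N-2}\CU(R)^\nu$ and $MR^{N-2}\Ur(R)^\nu$ both tend to $\Theta$ as $R\to0$.}\medskip

Since $\nu<2$, the scale invariant rate $d^{-\frac2{p-1}}$ of \cite{PQS} is false at $p=p_S$. Theorem C is the missing case in the following characterization.\medskip

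\nind{\bf Theorem D} {\it Let $N\geq3$ and $p,q>1$. Then $\CU(R)<\infty$ for all $R>0$ and all $M>0$ if and only if
\begin{equation}\label{H}
p\leq\frac{N+2}{N-2}\qquad\text{or}\qquad q>\frac{2p}{p+1}.
\end{equation}}

Finally we consider, in a bounded domain of class $C^2$, the problem
\begin{equation}\label{dir}
-\Delta u=u^p+M|\nabla u|^q,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,\qquad u\in C^2(\Omega)\cap C^1(\overline\Omega).
\end{equation}

\nind{\bf Theorem E} {\it Let $N\geq3$ and $p,q>1$.\smallskip

\nind 1- If \eqref{H} holds, the solutions of \eqref{dir} are bounded by a constant depending only on $p$, $q$, $M$ and $\Omega$.\smallskip

\nind 2- Problem \eqref{dir} has a solution for every $M>0$ and every bounded $C^2$ domain if and only if \eqref{H} holds and $q\leq2$.}\medskip

So for $\frac{2p}{p+1}<q\leq2$ there is no upper restriction on $p$. At $p=p_S$ any $M>0$ and any $q\in(1,2]$ produce a solution in every dimension, whereas the linear perturbation of Brezis and Nirenberg \cite{BrN} has to be large enough when $N=3$.\smallskip

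It is natural to expect that $\CU(R)=\Ur(R)$ for all $R$, $p$ and $q$. We prove this equality only in the situation of Theorem B, and its asymptotic form in that of Theorem C. We do not determine the best constant in the estimate of $|\nabla u|$ for positive solutions.

\section{The Bernstein method and rescaling}
We use the following elliptic estimate several times, see \cite{GT,AC}. If $w$ is bounded and $|\Delta w|\leq C(1+|\nabla w|^2)$, then $w$ is bounded in $C^{1,\alpha}$ on compact subsets, in terms of $C$ and $\sup|w|$. If moreover $w\in W^{2,s}(\Omega)$ with $s>N$ vanishes on the boundary of a bounded $C^2$ domain $\Omega$, the bound holds in $\overline\Omega$.

Blow-up points are chosen by a standard device, which plays the role of the doubling lemma of \cite{PQS}.

\begin{lemma}\label{sel}
Let $m\geq0$ be continuous in $\overline B_R(x_0)$ with $m(x_0)>0$. There is a ball $B_{R_1}(x_1)\subset B_R(x_0)$ such that
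$$m(x_1)\geq m(x_0),\qquad m(x_1)R_1\geq m(x_0)R,\qquad m(x)\leq\frac{m(x_1)}{1-|x-x_1|/R_1}\quad\text{in }B_{R_1}(x_1).$$
\end{lemma}
\Proof Let $x_1$ maximize $m(x)(R-|x-x_0|)$ and take $R_1=R-|x_1-x_0|$.\qed

The next lemma is a form of the Bernstein argument of Lions \cite{Lio}.

\begin{lemma}\label{lio}
If $-\Delta v=|\nabla v|^q+\mu$ in $\R^N$, where $\mu\in\R$ and $\nabla v$ is bounded, then $\sup|\nabla v|^q=-\mu$.
\end{lemma}
\Proof The functions $v(x_j+\cdot)-v(x_j)$ are relatively compact in $C^2_{loc}$, so we may assume that $z=|\nabla v|^2$ attains its supremum at $0$. If $z(0)=0$, then $v$ is constant and $\mu=0$. Otherwise $v$ is smooth near $0$ and $\nabla\Delta v(0)=-\nabla z^{q/2}(0)=0$. By Bochner's identity, $0\geq\Delta z(0)=2|D^2v(0)|^2$. Hence $\Delta v(0)=0$, which is the claim.\qed

\subsection{Proof of Theorem A}
We may take $M=1$. Given $x_0\in\Omega$ and $\Lambda>0$, define $a$, $\theta$ and $v$ by
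\begin{equation}\label{scal}
u(x_0+\Lambda^{-\frac1{q'}}y)=\Lambda^{\frac1p}(a+\theta v(y)),\qquad v(0)=0,\qquad\theta=\Lambda^{\frac2q-\frac{p+1}p}.
\end{equation}
Then $|\nabla u|^q=\Lambda|\nabla v|^q$ and
\begin{equation}\label{eqv}
-\Delta v=|\nabla v|^q+|a+\theta v|^{p-1}(a+\theta v).
\end{equation}
The assumption $q>\frac{2p}{p+1}$ says exactly that $\theta\to0$ as $\Lambda\to\infty$.\smallskip

\nind{\it Step 1: The estimate.} Let $g(s)=s_+^p-(1+\eps)s_-^p$ and $m=(|\nabla u|^q+g(u))_+^{1/q'}$. We have to show that $m\leq c(1+d^{-1})$. If this fails, Lemma \ref{sel} gives solutions $u_k$ and points $x_k$ such that $m_k(x_k)\to\infty$ and $m_k\leq2m_k(x_k)$ in the ball of centre $x_k$ and radius $k/m_k(x_k)$. We apply \eqref{scal} at $x_k$ with
$$\Lambda_k=\max\{m_k(x_k)^{q'},\,|u_k(x_k)|^p\}.$$
Then $|a_k|\leq1$, $\theta_k\to0$, and $|\nabla v_k|^q+g(a_k+\theta_kv_k)\leq2^{q'}$ in $B_k$. Wherever $\theta_k|v_k|\leq1$ this yields $|\nabla v_k|^q\leq2^{q'}+2^p(1+\eps)$. By integration along the rays from $0$, the last bound holds in any fixed ball for large $k$.

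Along a subsequence, $a_k\to a$ and $v_k\to v$ in $C^2_{loc}$, where $\nabla v$ is bounded and $-\Delta v=|\nabla v|^q+|a|^{p-1}a$ in $\R^N$. By Lemma \ref{lio}, $a\leq0$ and $|\nabla v(0)|^q\leq|a|^p$. Therefore
$$0\leq\lim\Lambda_k^{-1}m_k(x_k)^{q'}=|\nabla v(0)|^q+g(a)\leq-\eps|a|^p.$$
Thus both $a_k$ and $\Lambda_k^{-1}m_k(x_k)^{q'}$ tend to $0$, contrary to the definition of $\Lambda_k$.\smallskip

\nind{\it Step 2: Optimality.} Consider the even solution of one variable with $u(0)=-A<0$. As long as $u'>0$, the energy $\frac12u'^2+\frac1{p+1}|u|^{p+1}$ decreases. Hence either $u$ exists and increases on $(0,\infty)$, or $u'$ vanishes again and $u$ is periodic by reflection. In both cases $u$ is an entire solution with $u\geq-A$. Use \eqref{scal} with $\Lambda=A^p$ and let $A\to\infty$. Then $v$ converges to the solution of $v''=1-|v'|^q$, $v(0)=v'(0)=0$, whose derivative tends to $1$ at $+\infty$. So $\sup|u'|^q\geq(1-o(1))A^p$, while $u_-\leq A$ and $d=\infty$.\qed

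\section{The method of spherical averages}
In this section $N\geq2$, $q>\frac{2p}{p+1}$ and $M=1$. If $u$ is positive and $u(x_0)=A$, the transformation \eqref{scal} with $\Lambda=A^p$ gives
\begin{equation}\label{vth}
-\Delta v=|\nabla v|^q+(1+\theta v)^p,\qquad v>-\frac1\theta,\qquad v(0)=0,
\end{equation}
where $\theta$ is small when $A$ is large.

\subsection{The radial solution}
Let $V=V_\theta$ be the radial solution of \eqref{vth}, defined on its maximal interval $[0,\rho_\theta)$. Thus $\CR(A)=A^{-p/q'}\rho_\theta$. The function $\zeta=-V'$ is positive on $(0,\rho_\theta)$ and satisfies
\begin{equation}\label{zeta}
\zeta'+\frac{N-1}r\zeta=\zeta^q+(1+\theta V)^p.
\end{equation}
If $\zeta(r)^{q-1}\geq\frac{2(N-1)}r$ at some point, then $\zeta'\geq\frac12\zeta^q$ from there on, and the solution ends within a distance $\frac2{q-1}\zeta(r)^{1-q}$. For $\theta=0$ equation \eqref{zeta} is \eqref{ric} and $\zeta\geq r/N$, so $\rho_0<\infty$. The same observation, with continuous dependence on $\theta$ in compact subsets of $[0,\rho_0)$, shows that
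\begin{equation}\label{rho}
\rho_\theta\to\rho_0\quad\text{as }\theta\to0.
\end{equation}
Moreover, as $r\to\rho_\theta$, either $V\to-\frac1\theta$ or $\zeta\to\infty$.

\subsection{Proof of Theorem B}
The heart of the matter is the following rigidity property.

\begin{proposition}\label{rig}
There is $\theta_0=\theta_0(N,p,q)>0$ such that, for $0<\theta\leq\theta_0$, the only solution of \eqref{vth} in $B_{\rho_\theta}$ is $V_\theta$.
\end{proposition}
\Proof Let $v$ be a solution, $w=v-V$ and $r_1=\rho_0/4$. The constants $c,C>0$ below depend only on $N,p,q$, and $\theta$ is taken small in terms of them. By \eqref{rho} we may assume $3r_1\leq\rho_\theta\leq5r_1$. By Theorem A and \eqref{zeta},
\begin{equation}\label{bd}
|v|+|\nabla v|\leq C,\qquad cr\leq\zeta(r)\leq C\qquad\text{in }B_{r_1}.
\end{equation}
Linearizing the equation at $V$, we write
\begin{equation}\label{lin}
-\Delta w+q\zeta^{q-1}\partial_rw-bw=Q\quad\text{in }B_{\rho_\theta},\qquad b=p\theta(1+\theta V)^{p-1}\in[0,p\theta].
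\end{equation}
Here $Q$ is the sum of the first order Taylor remainders of the convex functions $\xi\mapsto|\xi|^q$ and $s\mapsto(1+\theta s)^p$. So $Q\geq0$. The first remainder is comparable to $(\zeta+|\nabla w|)^{q-2}|\nabla w|^2$, and in $B_{r_1}$ the second is at most $Cw^2$.\smallskip

\nind{\it Step 1: $Q$ does not concentrate at the origin.} Let $\Gamma=B_{r_1}\setminus\overline B_{r_1/2}$, let $E=\|\nabla w\|_{L^2(\Gamma)}$, and let $\mu$ be the mean value of $w$ in $\Gamma$. By \eqref{bd}, $w$ also solves in $B_{r_1}$ a homogeneous equation
$$-\Delta w=\beta\cdot\nabla w+b_1w,\qquad|\beta|\leq C,\quad|b_1|\leq C\theta.$$
Poincar\'e's inequality in $\Gamma$ and the local $L^2$--$L^\infty$ estimate give $|w-\mu|\leq C(E+\theta|\mu|)$ on $\partial B_{3r_1/4}$. With $S=\sup_{B_{3r_1/4}}|w-\mu|$, the maximum principle \cite[Theorem 3.7]{GT} then yields $S\leq CE+C\theta(S+|\mu|)$. Since $w(0)=0$ we have $|\mu|\leq S$, and therefore $S\leq CE$. By interior estimates,
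\begin{equation}\label{wE}
|w|+|\nabla w|\leq CE\quad\text{in }B_{r_1/2}.
\end{equation}
Denote spherical averages by a bar, and set
$$\omega(r)=r^{N-1}\exp\Big(-q\int_0^r\zeta^{q-1}ds\Big),\qquad I=\int_0^{r_1}\omega\overline Q\,ds,\qquad J(r)=\frac1{\omega(r)}\int_0^r\omega\overline Q\,ds.$$
In $\Gamma$ we have $Q\geq c|\nabla w|^2$, whence $E^2\leq CI$. In $B_{r_1/2}$ we have $Q\leq Cr^{-1}E^2$, by \eqref{bd}, \eqref{wE} and $q>1$. As $N\geq2$, it follows that
\begin{equation}\label{J}
0\leq J\leq CI\quad\text{in }(0,r_1],\qquad J(r_1)\geq cI.
\end{equation}

\nind{\it Step 2: The average in $B_{r_1}$.} Let $D=-\overline w'$. Averaging \eqref{lin} gives
\begin{equation}\label{D}
D'+\Big(\frac{N-1}r-q\zeta^{q-1}\Big)D=\overline Q+b\overline w,\qquad D(0)=\overline w(0)=0,
\end{equation}
that is, $(\omega D)'=\omega(\overline Q+b\overline w)$. Hence $|D-J|\leq C\theta\sup_{[0,r_1]}|D|$ in $(0,r_1]$. With \eqref{J} we obtain first $|D|\leq CI$ and then $|D-J|\leq C\theta I$. Consequently
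\begin{equation}\label{r1}
D(r_1)\geq cI,\qquad-CI\leq\overline w(r_1)\leq C\theta I.
\end{equation}

\nind{\it Step 3: The average beyond $r_1$.} Assume that $I>0$. Put $F=r^{N-1}D$ and $F^*(r)=\max_{[r_1,r]}F$. As long as $D\geq0$ on $[r_1,r]$, \eqref{r1} gives $\overline w\geq-CF^*(r)$ on this interval, and \eqref{D} gives $F'\geq-C\theta F^*(r)$ there. Integrating from a point where $F=F^*(r)$, we get $F(r)\geq\frac12F^*(r)>0$. Thus $D$ never vanishes, and
\begin{equation}\label{out}
D\geq cI,\qquad\overline w\geq-CD\qquad\text{in }[r_1,\rho_\theta).
\end{equation}
In particular $\overline w\leq C\theta I-cr_1I<0$ in $[2r_1,\rho_\theta)$.

If $V\to-\frac1\theta$ at $\rho_\theta$, this contradicts $\overline v>-\frac1\theta$. Otherwise $\zeta\to\infty$. By \eqref{zeta} we have $\zeta'\leq1+\zeta^q$, so \eqref{D} and \eqref{out} imply, near $\rho_\theta$,
$$(\ln D)'\geq q\zeta^{q-1}-C\geq q(\ln\zeta)'-C.$$
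Hence $D\geq c'\zeta^q\geq\frac{c'}2\zeta'$ near $\rho_\theta$, for some $c'>0$. Then $\overline w\to-\infty$, which is impossible because $\overline w\geq\overline v>-\frac1\theta$.

Therefore $I=0$. Then $E=0$, and $w=0$ in $B_{r_1/2}$ by \eqref{wE}. Since $|\Delta w|\leq C(|w|+|\nabla w|)$ on compact sets, with a constant depending on the set, $w\equiv0$ by unique continuation \cite{Ar}.\qed

\nind{\it Proof of Theorem B.} Choose $a_0$ so that $A\geq a_0$ implies $\theta\leq\theta_0$. Let $A=u(x)\geq a_0$ and suppose that $d(x)\geq\CR(A)$. By Proposition \ref{rig}, $u=U_A(|\cdot-x|)$ in $B_{\CR(A)}(x)$. On the boundary of this ball, either $U_A$ vanishes or its gradient is infinite. So no point of this boundary belongs to $\Omega$, and $\Omega=B_{\CR(A)}(x)$. This proves \eqref{B} and the equality case. By definition, $d\leq\CR(A)$ implies $A\leq\Ur(d)$. This gives the bound on $u$ and the first part of \eqref{B2}. The second part follows from $\CR(A)=A^{-p/q'}\rho_\theta$ and \eqref{rho}.\qed

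\Remark Some lower bound on $u(x)$ is needed in \eqref{B}. For $q>p_S$ and $p$ slightly below $p_S$, radial ground states exist and their central values have a positive minimum \cite[Theorem 1.8]{LS}. Such a ground state takes values $A$ with $\CR(A)<\infty$, although $d=\infty$. A nonnegative convexity remainder is also exploited in \cite{LS}, for entire solutions near $(p,q)=(p_S,p_S)$.

\section{The integral method at the Sobolev exponent}
In this section $N\geq3$, $p=p_S$ and $1<q<\frac{N+2}N$. With the substitution $|x|=\sqrt{N(N-2)}\,s$, the number $K$ of \eqref{const} becomes a positive multiple of
$$\int_0^\infty\frac{(s^2-1)s^{N-1+q}}{(1+s^2)^{\frac{N(q+1)}2}}\,ds=\frac12\,\frac{N+2-(N-2)q}{(N-1)q-2}\,B\Big(\frac{N+q}2,\frac{(N-1)q}2\Big)>0,$$
where $B$ is the Beta function. This integral, and its change of sign at $q=p_S$, appear in \cite{LS}.

\subsection{Concentrating solutions}
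We adapt the analysis of isolated simple blow-up points, which is due to Schoen; see \cite{Li}.

\begin{proposition}\label{conc}
Let $\delta_k\to0^+$, $L_k\to\infty$ and $\delta_kL_k^{N-2}\to\ell\in[0,\infty)$. Let $v_k$ be uniformly bounded positive solutions of
\begin{equation}\label{del}
-\Delta v=v^p+\delta_k|\nabla v|^q\quad\text{in }B_{L_k}
\end{equation}
such that $v_k\to\Phi$ in $C^2_{loc}(\R^N)$. Then $\ell\leq\Theta$. If the $v_k$ are radial and vanish on $\partial B_{L_k}$, then $\ell=\Theta$.
\end{proposition}
\Proof We pass to subsequences freely. The exponents $\tau_1=N-(N-1)q$ and $\tau_2=\frac{N+2-Nq}2$ are smaller than $1$, and
\begin{equation}\label{small}
\delta_kL_k^\tau\to0\quad\text{for every }\tau<1.
\end{equation}
Let $r_k\leq L_k$ be the largest radius such that $v_k\leq2\Phi$ in $B_{r_k}$. Then $r_k\to\infty$, and we may assume that $r_k/L_k\to\sigma\in[0,1]$. For $1\leq s\leq L_k$ the function $W=s^{N-2}v_k(s\,\cdot)$ satisfies
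\begin{equation}\label{W}
-\Delta W=s^{-2}W^p+\delta_ks^{\tau_1}|\nabla W|^q.
\end{equation}
By \eqref{small} and elliptic estimates in annuli, we deduce that
\begin{equation}\label{grad}
|\nabla v_k(y)|\leq C(1+|y|)^{1-N}\quad\text{in }B_{r_k/2}.
\end{equation}

\nind{\it Step 1: The limit at the scale $r_k$.} The functions $W_k=r_k^{N-2}v_k(r_k\,\cdot)$ converge in $C^1_{loc}(B_1\setminus\{0\})$ to a harmonic function $W$ with $0\leq W\leq2\kappa|x|^{2-N}$. By \eqref{small} and \eqref{grad}, the integral of $-\Delta v_k$ over $B_{r_k/2}$ tends to $\int\Phi^p=(N-2)\kappa|S^{N-1}|$. This determines the flux of $W$, so
$$W=\kappa|x|^{2-N}+h,\qquad h\text{ harmonic in }B_1.$$
Let $G_L$ be the Green function of $B_L$. Since $v_k>0$ and $-\Delta v_k\geq v_k^p$,
\begin{equation}\label{green}
W_k(x)\geq\int_{B_{L_k}}G_{L_k/r_k}\Big(x,\frac z{r_k}\Big)v_k^p(z)\,dz.
\end{equation}
We restrict the integral to a fixed ball, let $k\to\infty$, and then let the radius of the ball tend to infinity. This gives
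\begin{equation}\label{hlow}
h\geq-\kappa\sigma^{N-2}\quad\text{in }B_1.
\end{equation}

\nind{\it Step 2: The Pohozaev identity.} For a solution $v$ of \eqref{del},
$$\delta_k\int_{B_r}|\nabla v|^q\Big(y\cdot\nabla v+\frac{N-2}2v\Big)dy=-P(v,r)-\frac r{p+1}\int_{\partial B_r}v^{p+1}dS,$$
where
$$P(v,r)=\int_{\partial B_r}\Big(rv_r^2-\frac r2|\nabla v|^2+\frac{N-2}2vv_r\Big)dS.$$
We take $r=r_k/2$ and multiply by $r_k^{N-2}$. By \eqref{grad} the integrand on the left is dominated by $C(1+|y|)^{2-N-(N-1)q}$, which is integrable. So the left-hand side tends to $-\ell\sigma^{N-2}K$, while the right-hand side tends to $-P(W,\frac12)$. As $W$ is harmonic, $P(W,r)$ does not depend on $r$, and letting $r\to0$ we find $P(W,r)=-\frac12(N-2)^2\kappa|S^{N-1}|h(0)$. Hence
\begin{equation}\label{h0}
h(0)=-\kappa\sigma^{N-2}\frac\ell\Theta.
\end{equation}
If $\sigma>0$, then \eqref{hlow} and \eqref{h0} give $\ell\leq\Theta$.\smallskip

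\nind{\it Step 3: We claim that $\sigma>0$.} Suppose that $\sigma=0$. Then $h\equiv0$ by \eqref{hlow} and \eqref{h0}. We first show that
\begin{equation}\label{iso}
r_k^{\frac{N-2}2}v_k(y)\leq C\quad\text{for }\tfrac14r_k\leq|y|\leq3r_k.
\end{equation}
If not, we apply Lemma \ref{sel} to $v_k^{2/(N-2)}$ in balls of radius $r_k/8$. We obtain points $z_k$ with $\frac18r_k\leq|z_k|\leq4r_k$ such that, with $H_k=v_k(z_k)$ and $s_k=H_k^{-2/(N-2)}$, we have $s_k=o(r_k)$ and $v_k\leq CH_k$ in $B_{2s_k}(z_k)$. The function $H_k^{-1}v_k(z_k+s_k\,\cdot)$ solves \eqref{del} with the coefficient $\delta_ks_k^{\tau_2}$, which tends to $0$. So its gradient is bounded in $B_1$, and $v_k\geq H_k/2$ in $B_{cs_k}(z_k)$. Since the $v_k$ are uniformly bounded,
$$\int_{B_{cs_k}(z_k)}v_k^p\,dz\geq\frac{c'}{H_k}\geq c''>0.$$
Adding the contribution of this ball in \eqref{green}, we get $h(x)\geq c|x-z|^{2-N}$ for $x\in B_1\setminus\{z\}$, where $z=\lim z_k/r_k$. This contradicts $h\equiv0$ and proves \eqref{iso}.

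The functions $r_k^{(N-2)/2}v_k(r_k\,\cdot)$ solve \eqref{del} with the coefficient $\delta_kr_k^{\tau_2}\to0$. By \eqref{iso} they are bounded, together with their gradients, in $\{\frac13\leq|x|\leq\frac52\}$. So they satisfy there linear homogeneous equations with bounded coefficients, and so do their multiples $W_k$. By Harnack's inequality $W_k$ is bounded in $\{\frac12\leq|x|\leq2\}$, and by \eqref{W} it converges in $C^1$ near $\partial B_1$. Since $h\equiv0$, the limit equals $\kappa$ on $\partial B_1$. But $r_k<L_k$, so $\max_{\partial B_1}W_k=2r_k^{N-2}\Phi(r_k)\to2\kappa$, a contradiction.\smallskip

\nind{\it Step 4: The radial case.} Here $h$ is constant. By continuous dependence for the ordinary differential equation \eqref{W}, the difference between $W_k$ and $\kappa r^{2-N}+h(0)$ tends to $0$ uniformly on $[\frac12,L_k/r_k]$. As $W_k(L_k/r_k)=0$, we get $h(0)=-\kappa\sigma^{N-2}$, and $\ell=\Theta$ by \eqref{h0}.\qed

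\subsection{Proof of Theorem C}
Let $M=1$. If \eqref{C} fails for some $\eps$, there are positive solutions $u_k$ in closed balls $\overline B_{R_k}(y_k)$ with $u_k(y_k)\to\infty$ and $u_k(y_k)^\nu R_k^{N-2}=\Theta+\eps$. Lemma \ref{sel}, applied to $u_k^{\nu/(N-2)}$, gives balls $B_{R'_k}(x_k)$. Put
$$A_k=u_k(x_k),\qquad v_k(y)=A_k^{-1}u_k\big(x_k+A_k^{-\frac2{N-2}}y\big),\qquad L_k'=A_k^{\frac2{N-2}}R_k'.$$
Then $v_k$ solves \eqref{del} in $B_{L_k'}$ with $\delta_k=A_k^{\nu-2}\to0$, and
$$\delta_k(L_k')^{N-2}\geq\Theta+\eps,\qquad v_k(0)=1,\qquad v_k(y)\leq\big(1-|y|/L'_k\big)^{-\frac{N-2}\nu}.$$
Define $L_k$ by $\delta_kL_k^{N-2}=\Theta+\frac\eps2$. The $v_k$ are uniformly bounded in $B_{L_k}$. A subsequence converges in $C^2_{loc}$ to a positive solution of $-\Delta v=v^p$ in $\R^N$ with $\max v=v(0)=1$, and $v=\Phi$ by \cite{CGS}. This contradicts Proposition \ref{conc}, so \eqref{C} holds.

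The same rescaling of $U_A$ gives radial solutions which are bounded by $1$ and converge to $\Phi$ as $A\to\infty$. By \eqref{C}, $\CR(A)<\infty$ for large $A$, and $U_A$ vanishes at $\CR(A)$ because $q<2$. By \eqref{C} and the second part of Proposition \ref{conc}, $A^\nu\CR(A)^{N-2}\to\Theta$. Hence $R^{N-2}\Ur(R)^\nu\to\Theta$ as $R\to0$. The same holds for $\CU$, by \eqref{C} and $\Ur\leq\CU$.\qed

\section{The range of the universal estimate}
\subsection{Radial solutions in the supercritical case}
\begin{proposition}\label{sup}
Let $N\geq3$ and $p>p_S$. Assume that either $1<q<\frac{2p}{p+1}$ and $M>0$, or $q=\frac{2p}{p+1}$ and $M>0$ is small. Then $\inf_{A>0}\CR(A)>0$.
\end{proposition}
\Proof We use the Pohozaev function from the proof of \cite[Theorem F-3]{BGV}, which already contains the case $q=\frac{2p}{p+1}$. Let $u=U_A$, and set
$$\alpha=\frac12\Big(\frac N{p+1}+\frac{N-2}2\Big),\qquad\gamma=\frac{N-2}2-\alpha>0,\qquad E=u'^2+u^{p+1},\qquad s=-\frac{ru'}u,$$
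$$Z=r^N\Big(\frac{u'^2}2+\frac{u^{p+1}}{p+1}\Big)+\alpha r^{N-1}uu'.$$
A direct computation gives
\begin{align}
r^{1-N}Z'&=-\gamma E+M(s-\alpha)u|u'|^q,\label{Z}\\
rs'&=s(s-N+2)+r^2u^{p-1}+Mrs|u'|^{q-1}.\label{s}
\end{align}
If $s<2\alpha$ throughout, then $\CR(A)=\infty$. Otherwise let $r_2$ be the first radius where $s=2\alpha$. Then $Z(r_2)>0$, while $Z<0$ near $0$ by \eqref{Z}. At the first zero $r_1<r_2$ of $Z$ we have $Z'\geq0$ and $s<2\alpha$. Hence, at $r_1$,
$$\gamma E\leq\alpha Mu|u'|^q\leq\alpha ME^{\frac1{p+1}+\frac q2}.$$
If $q=\frac{2p}{p+1}$ the last exponent is $1$, and this is impossible for $M<\gamma/\alpha$. If $q<\frac{2p}{p+1}$ we obtain $E(r_1)\leq C$, with $C$ independent of $A$. Then $u(r_2)\leq C$ and $|u'(r_2)|\leq C/r_2$. Since $s'(r_2)\geq0$, \eqref{s} gives
$$2\alpha(N-2-2\alpha)\leq C(r_2^2+r_2^{2-q}).$$
The left-hand side is positive and $q<2$, so $r_2$ is bounded below independently of $A$.\qed

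\subsection{Proof of Theorem D}
If \eqref{H} fails, Proposition \ref{sup} shows that $\Ur(R)=\infty$ for small $R$ and suitable $M>0$.

Assume \eqref{H}. Theorem A covers $q>\frac{2p}{p+1}$, and Theorem C covers $p=p_S$, $q<\frac{2p}{p+1}$. In the remaining cases we argue as in \cite{PQS}. If $\CU(R)=\infty$, we apply Lemma \ref{sel} to $u^{\frac{p-1}2}$ and rescale by the value of $u$ at the selected point. In the limit we obtain a positive entire solution. If $q<\frac{2p}{p+1}$, then $p<p_S$ and the limit solves $-\Delta v=v^p$, which is excluded by \cite{GS}. If $q=\frac{2p}{p+1}$, then $p\leq p_S$ and the limit solves \eqref{eq}, which is excluded by \cite{MWZ} (or by \cite[Theorem 1.1]{LS}).\qed

\section{The Dirichlet problem}
In this section $N\geq3$ and $\Omega$ is a bounded domain of class $C^2$.

\subsection{Estimates up to the boundary}
For the degree argument we need to allow any constant boundary value.

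\begin{proposition}\label{glob}
Assume \eqref{H} and $M>0$. There is $C=C(p,q,M,\Omega)$ such that $u\leq C$ for every positive solution $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ of \eqref{eq} which is equal to a constant $t\geq0$ on $\partial\Omega$.
\end{proposition}
\Proof Since $u$ is strictly superharmonic, $t<u(x)\leq\CU(d(x))$ in $\Omega$. By Theorem D, $t$ is bounded and it suffices to estimate $u$ near $\partial\Omega$.\smallskip

\nind{\it Case 1: $q>\frac{2p}{p+1}$.} Let $\beta=\frac{2-q}{q-1}$. The assumption means that $p\beta<\beta+2=q'$. So we can choose $\sigma$ with
$$\max\{1,p\beta\}<\sigma<\min\Big\{q',\frac{2p}{p-1}\Big\}.$$
With $b=\sigma/p$ we have $b>\max\{\beta,0\}$, $\sigma-2<b$ and $(\sigma-1)q<\sigma$. By Theorem A, $|\nabla u|\leq Cd^{-1-\beta}\leq Cd^{-1-b}$. Integrating along the normals, starting at a fixed distance from $\partial\Omega$, we get $u\leq Cd^{-b}$. Let $A=\max u$ and $\eta=A^{-1/b}$. Then
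$$u^p\leq\min\{\eta^{-\sigma},Cd^{-\sigma}\}\leq C_1(d+\eta)^{-\sigma}.$$
In the strip $\{d<d_1\}$ consider the function
$$\psi=\CU(d_1)+C_2\int_\eta^{d+\eta}s^{1-\sigma}ds,\qquad C_2=\frac{2C_1}{\sigma-1}.$$
With $s=d+\eta$ it satisfies
$$-\Delta\psi-M|\nabla\psi|^q=2C_1s^{-\sigma}-C_2s^{1-\sigma}\Delta d-MC_2^qs^{-(\sigma-1)q}>C_1s^{-\sigma},$$
provided $d_1$ is small, independently of $u$, and $\eta\leq d_1$. We may assume the last inequality, since otherwise $A\leq d_1^{-b}$. Thus $u-\psi$ has no interior maximum in the strip, and $u\leq\psi$ on its boundary. Therefore
$$A\leq\CU(d_1)+C_2\int_\eta^{2d_1}s^{1-\sigma}ds.$$
As $A\to\infty$ the integral is $o(\eta^{-b})=o(A)$. So $A$ is bounded.\smallskip

\nind{\it Case 2: $p\leq p_S$ and $q\leq\frac{2p}{p+1}$.} Then $q\leq\frac{N+2}N$. As in \cite{FLN} we use inversions with an exterior centre. Kelvin transforms of the gradient term are handled in \cite{LS} by moving the centre. Here the centre is fixed, and the gradient term is controlled by the monotonicity already obtained.

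Let $x_0\in\partial\Omega$ and let $n$ be the inner unit normal at $x_0$. Take as origin the point $x_0-\rho n$ and write $r=|x|$. If $\rho$ is small, depending only on $\Omega$, then:
\begin{itemize}
\item $\overline B_\rho\cap\overline\Omega=\{x_0\}$ and $d(x_0+\rho n)=\rho$;
\item at each $x\in\partial\Omega\cap\overline B_{2\rho}$ the vector $x$ points strictly into $\Omega$;
\item if $x\in\overline\Omega\cap\overline B_{2\rho}$, $\tau>1$ and $\tau|x|\leq4\rho$, then $\tau x\in\Omega$.
\end{itemize}
Put $w=u-t$ and $J=x\cdot\nabla w+\frac{N-2}2w$. By Hopf's lemma, $J>0$ on $\partial\Omega\cap\overline B_{2\rho}$. Let $\bar\lambda\in(\rho,2\rho]$ be the supremum of the $\lambda\leq2\rho$ such that $J>0$ in $\overline\Omega\cap\overline B_\lambda$. For $\rho<\lambda\leq\bar\lambda$ and $x\in\Sigma_\lambda:=\Omega\cap B_\lambda$ we define
$$k=\frac\lambda r>1,\qquad w_\lambda(x)=k^{N-2}w(k^2x),\qquad F(x,s,\xi)=(s+t)^p+M\Big|\xi+(N-2)\frac{s\,x}{r^2}\Big|^q.$$
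We have $\Delta w_\lambda(x)=k^{N+2}\Delta w(k^2x)$ and $k^N|\nabla w(k^2x)|=|\nabla w_\lambda+(N-2)r^{-2}w_\lambda x|$. Since $(N-2)p\leq N+2$ and $Nq\leq N+2$, it follows that
$$-\Delta w_\lambda\geq F(x,w_\lambda,\nabla w_\lambda)\quad\text{in }\Sigma_\lambda.$$
On the other hand $|\nabla w+(N-2)r^{-2}wx|^2=|\nabla w|^2+2(N-2)r^{-2}wJ$, and $J>0$ in $\Sigma_\lambda$. So
$$-\Delta w\leq F(x,w,\nabla w)\quad\text{in }\Sigma_\lambda.$$
Hence $w_\lambda-w$ is a supersolution of a linear equation whose coefficients are bounded uniformly in $\lambda$. It vanishes on $\Omega\cap\partial B_\lambda$. It is positive on $\partial\Omega\cap B_\lambda$, a set which meets the boundary of every component of $\Sigma_\lambda$.

We now apply the continuation argument of \cite{BN}. For $\lambda$ close to $\rho$, the maximum principle in sets of small measure gives $w_\lambda\geq w$. Whenever this inequality holds, it is strict in $\Sigma_\lambda$ by the strong maximum principle. It then persists on a fixed large compact subset when $\lambda$ increases slightly, and on the rest of $\Sigma_\lambda$ by the small measure principle. Therefore $w_{\bar\lambda}>w$ in $\Sigma_{\bar\lambda}$. On $\Omega\cap\partial B_{\bar\lambda}$, Hopf's lemma gives $2J=-r\partial_r(w_{\bar\lambda}-w)>0$. Thus $J>0$ on the compact set $\overline\Omega\cap\overline B_{\bar\lambda}$, which forces $\bar\lambda=2\rho$.

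Consequently $r^{\frac{N-2}2}w$ increases along the segment from $x_0$ to $x_0+\rho n$. On this segment $w\leq2^{\frac{N-2}2}\CU(\rho)$. Since $x_0$ is arbitrary, the proof is complete.\qed

\subsection{Proof of Theorem E}
Assertion 1 is the case $t=0$ of Proposition \ref{glob}. We prove assertion 2.\smallskip

\nind{\it Step 1: Existence.} Assume \eqref{H} and $q\leq2$. We use the fixed point index as in \cite{FLN}. In the cone of nonnegative functions of $C^1(\overline\Omega)$ vanishing on $\partial\Omega$, define the compact maps
$$T_tw=(-\Delta)^{-1}\big((w+t)^p+M|\nabla w|^q\big),\qquad t\geq0.$$
Since $\|T_0w\|=o(\|w\|)$ as $w\to0$, the index of $T_0$ in a small ball is $1$.

If $w=T_tw$ and $(w,t)\neq(0,0)$, then $u=w+t$ is a positive solution equal to $t$ on $\partial\Omega$. By Proposition \ref{glob}, $t+\sup w\leq C$. Since $q\leq2$, $w$ is then bounded in $C^1(\overline\Omega)$. So all the fixed points of all the maps $T_t$ lie in one large ball, and there is none for $t>C$. By homotopy invariance, the index of $T_0$ in that ball is $0$. Hence $T_0$ has a nonzero fixed point, which solves \eqref{dir}.\smallskip

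\nind{\it Step 2: Necessity of \eqref{H}.} If \eqref{H} fails, take $M$ as in Proposition \ref{sup} and $R<\inf_A\CR(A)$. A solution of \eqref{dir} in $B_R$ would be radial, by the moving plane method \cite{GNN,BN}. It would be some $U_A$ with $\CR(A)=R$, a contradiction.\smallskip

\nind{\it Step 3: Necessity of $q\leq2$.} Let $q>2$ and let $u$ solve \eqref{dir} in $\Omega\subset B_R$, with $R$ small. Integrating the gradient estimate of Theorem A from the nearest boundary point, we get $A:=\max u\leq CR^{\frac{q-2}{q-1}}\leq1$. The function $\psi=\frac1NA^p(R^2-|x|^2)$ satisfies
$$-\Delta\psi-M|\nabla\psi|^q\geq2A^p-M\Big(\frac{2R}N\Big)^qA^p>u^p.$$
So $u-\psi$ has no interior maximum, and $u\leq\psi$. This gives $A\leq\frac1NA^pR^2<A$, a contradiction.\qed

\end{document}
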